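# An Optimal Linear Acceleration Theorem for 2D Cellular Automata on Arbitrary Neighborhoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grandjean and Poupet showed that two-dimensional cellular automata on a complete neighborhood can be accelerated from time $\mathrm{RT}+f$ to time $(1+\epsilon)\mathrm{RT}+\epsilon f$, where $\mathrm{RT}$ is the real time. We prove this for every neighborhood on which real time is defined, complete or not. We also show that the bound is optimal in this generality: the term $\epsilon\,\mathrm{RT}$ cannot be replaced by $o(\mathrm{RT})$. On a one-way neighborhood, that term can be removed exactly when the convex hull is a triangle.

## 1 Introduction

A cellular automaton (CA) is a regular array of identical finite automata, each of which reads a fixed finite set of nearby cells at every step. In two dimensions, CA are natural recognizers of picture languages. The neighborhood determines the time needed for the whole picture to influence the output cell, called the real time $\mathrm{RT}$. A linear acceleration theorem says that the time spent beyond $\mathrm{RT}$ can be divided by any constant.

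Such theorems go back to W. T. Beyer [1], who treated the standard one-dimensional neighborhood and the von Neumann neighborhood. J. Mazoyer and N. Reimen [7] generalized the one-dimensional result. V. Terrier [10, 11] treated the Moore neighborhood and a class of neighborhoods with simple convex hulls, and A. Grandjean [4] proved a constant acceleration theorem for extended von Neumann neighborhoods. The closest work to ours is that of A. Grandjean and V. Poupet [5]. They accelerate time $\mathrm{RT}+f$ to $(1+\epsilon)\mathrm{RT}+\epsilon f$ on every *complete* neighborhood, that is, whenever every cell can eventually influence every other. They ask whether the term $\epsilon\,\mathrm{RT}$ is necessary on these neighborhoods.

Completeness excludes all models with restricted communication, such as the one-way Moore neighborhood $\{0,1\}^2$ (see [12]). Acceleration of one-way automata is classical in dimension one [2, 6], but we know of no general result in dimension two. The difficulty is that the construction of [5] packs the input against the origin. On an incomplete neighborhood the cells may never learn where the origin is.

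We remove the completeness hypothesis. We then show that the resulting theorem is optimal: on $\{0,1\}^2$, for example, some language recognized in time $\mathrm{RT}+f$ cannot be recognized in time $(1+o(1))\mathrm{RT}+0.99f$. We determine all the one-way neighborhoods on which this happens.

The results are stated in Section 3. Sections 4 to 8 prove the acceleration theorem, by compressing the input towards all possible approximate positions of the origin at once. Section 9 deals with one-way neighborhoods.

Two ideas come from [5]: moving the input in finitely many directions in parallel, and letting cells hold overlapping windows. We also use classical constructions of powers of two by signals [3, 8] and of two-way automata inside one-way automata [3]. The last step of the lower bound adds up losses of entropy over many scales, as in T. Tao's entropy decrement argument [9].

## 2 Definitions

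### 2.1 Cellular Automata and Neighborhoods

**Definition 1 (Cellular Automaton).** A *neighborhood* is a finite set $\mathcal N\subset\mathbb Z^2$ containing $0$. A CA on $\mathcal N$ has a finite set of states $Q$ and a rule $Q^{\mathcal N}\to Q$. At each step, every cell $x\in\mathbb Z^2$ applies the rule to the states on $x+\mathcal N$. A state $q$ is *quiescent* if a cell that sees only $q$ takes the state $q$.

We write $\mathcal N^t$ for the set of sums of $t$ elements of $\mathcal N$, and $\mathcal M=\bigcup_t\mathcal N^t$.

**Definition 2 (Types of Neighborhoods).** A neighborhood is *complete* if $\mathcal M=\mathbb Z^2$ and *admissible* if $\mathcal M\supseteq\mathbb N^2$. It is *one-way* if $\mathcal M=\mathbb N^2$.

### 2.2 Two-Dimensional Language Recognition

A *picture* of size $(n,m)$, with $n,m\ge1$, assigns letters of a finite alphabet to the cells of $[0,n-1]\times[0,m-1]$. We always write $z=(n-1,m-1)$ for its top right cell.

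**Definition 3 (Recognizer).** A recognizer is a CA with two disjoint sets of states, accepting and rejecting, such that a cell that enters one of these sets never leaves it. Entering one is called giving a *verdict*. The recognizer starts from a picture surrounded by a quiescent state. It recognizes a language $L$ in time $t(n,m)$ if, on every picture of size $(n,m)$, the origin has given the correct verdict by that time.

In [5] both sets are singletons. On a complete neighborhood the origin identifies itself in constant time, so the two conventions agree up to an additive constant. On a one-way neighborhood every cell of the picture behaves as the origin of a subpicture. We use sets so that a cell can keep relaying information after its own verdict.

**Definition 4 (Real Time).** $\mathrm{RT}(n,m)$ is the least $t$ such that $\mathcal N^t$ contains all cells of a picture of size $(n,m)$.

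Real time is finite for all sizes exactly when $\mathcal N$ is admissible. On any other neighborhood, some input letters never influence the origin.

## 3 The Main Theorems

**Theorem 5 (Linear Acceleration).** *Let $\mathcal N$ be any admissible neighborhood, $\epsilon>0$ and $f:\mathbb N^2\to\mathbb N$. A language recognized on $\mathcal N$ in time $\mathrm{RT}+f$ is recognized on $\mathcal N$ in time*
$$\lceil(1+\epsilon)\mathrm{RT}+\epsilon f\rceil$$
*for all but finitely many sizes. If $\mathcal N$ contains $(1,0)$ and $(0,1)$, there are no exceptional sizes.*

**Corollary 6.** *On every admissible neighborhood, a language recognized in time $O(n+m)$ is recognized in time $(1+\epsilon)\mathrm{RT}+O(1)$ for every $\epsilon>0$.*

**Theorem 7 (Optimality).** *Let $\mathcal N$ be a one-way neighborhood.*

1. *If the convex hull of $\mathcal N$ is a triangle, every language recognized on $\mathcal N$ in time $\mathrm{RT}+f$ is recognized on $\mathcal N$ in time $\mathrm{RT}+\epsilon f+O(1)$, for every $\epsilon>0$.*
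2. *Otherwise, some language $L$ is recognized on $\mathcal N$ in time $\mathrm{RT}+f$, with $f=O(\mathrm{RT})$, but not in time $(1+o(1))\mathrm{RT}+\rho f+O(1)$ for any $\rho<1$.*

   *More precisely, for each $\rho\in[0,1)$ there is $c>0$ such that, for all $\delta\in(0,1)$, a CA on $\mathcal N$ that recognizes $L$ in time $(1+\delta)\mathrm{RT}+\rho f+O(1)$ has at least $c\,\delta^{-c}$ states.*

### 3.1 Preliminary Remarks

**Claim 8.** *It is enough to prove Theorem 5 with the bound $(1+\epsilon)\mathrm{RT}+\epsilon f+O(1)$.*

*Proof.* As in [5], apply this bound with $\epsilon/2$. The constant is absorbed for all but finitely many sizes.

Suppose that $(1,0),(0,1)\in\mathcal N$. By time $\mathrm{RT}+1$ the origin sees the picture and the first quiescent cell on each axis, so it can treat the remaining sizes with a table. The bound of the theorem is at least $\mathrm{RT}+1$ unless $\mathrm{RT}=f=0$. In that case the input letter is already a verdict. ∎

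Exceptional sizes cannot always be avoided, even on complete neighborhoods. On $\{0,(2,0),(0,2),(-1,0),(0,-1)\}$ we have $\mathrm{RT}(1,1)=0$, but two steps are needed to tell the size $(1,1)$ from $(2,1)$.

From now on $\mathcal N$ is admissible. Let $P$ be its convex hull and $C$ the convex cone that it generates. Write the lines supporting the edges of $P$ that do not contain $0$ as $\lambda_j(x)=1$, and set
$$\|x\|=\max(0,\lambda_1(x),\lambda_2(x),\dots)\qquad(x\in\mathbb R^2).$$
For $x\in C$ and $t>0$, we have $x\in tP$ if and only if $\|x\|\le t$. Let $R(x)$ be the maximum of $\|\cdot\|$ on the axis-parallel rectangle with opposite corners $0$ and $x$.

Both $\|\cdot\|$ and $R$ are Lipschitz and positively homogeneous on $\mathbb R^2$. On $C$, both are at least a positive constant times the Euclidean length $|x|$. From $\mathcal N^t\subseteq tP$ and admissibility we get
$$R(z)\le \mathrm{RT}(n,m)=O(|z|).\tag{1}$$

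**Claim 9.** *If $v\in P$ is rational, then $Dv\in\mathcal N^D$ for all positive multiples $D$ of some integer.*

*Proof.* Write $v$ as a rational convex combination of elements of $\mathcal N$ and clear the denominators. ∎

A CA on $\mathcal N$ can perform one step of a CA on $\mathcal N^D$ every $D$ steps. For this, non-quiescent cells keep the time modulo $D$ and pass it to the cells that they wake. By Claim 9, signals can therefore travel exactly at any rational velocity permitted by $P$, if they are observed at times divisible by $D$.

We describe automata as finite products of *tracks*. The verdict is written on a track of its own and does not affect the others.

In Sections 4 to 8, $\mathcal A$ is a recognizer on $\mathcal N$ that works in time $\mathrm{RT}+f$. The constants $c_0,\dots,c_4$ and the constants hidden in Sections 4 to 7 depend only on $\mathcal N$.

## 4 Reduction to a Standard Neighborhood

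The cone $C$ is rational and has nonempty interior. It is the plane, a half-plane or an angle. Hence there are independent integer vectors $g_1,g_2$ and a set $I\subseteq\{1,2\}$ such that
$$C=\{a_1g_1+a_2g_2 \mid a_i\ge0\text{ for all }i\in I\}.\tag{2}$$
Direction $i$ is *one-way* if $i\in I$, and *two-way* otherwise. Until the end of Section 8, coordinates of vectors are taken in this basis. Let $\Gamma=\mathbb Zg_1+\mathbb Zg_2$ and
$$V=\{v\in\Gamma\cap C\mid |v_1|\le1,\ |v_2|\le1\}.$$
After replacing the $g_i$ by multiples, Claim 9 lets us assume that $V\subseteq\mathcal M$.

**Lemma 10.** *The $g_i$ can be chosen so that $F+\mathcal N\subseteq F+V$ for some finite set $F$ with $0\in F\subseteq\mathcal M$.*

*Proof.* Choose $q\ge1$ with $q\mathbb Z^2\subseteq\Gamma$, and let $F_0=\{\sum_{v\in\mathcal N}r_vv\mid 0\le r_v<q\}$. For $v\in\mathcal N$, the vector $qv$ lies in $\Gamma\cap C=\bigcup_sV^s$. So $F_0+\mathcal N\subseteq F_0+V^s$ for some $s\ge1$.

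Put $F=F_0+\{a\in\Gamma\mid 0\le a_1,a_2<s\}$. Then $F+\mathcal N\subseteq F+\{sv\mid v\in V\}$. It remains to replace each $g_i$ by $sg_i$. ∎

By induction, $\mathcal M\subseteq F+(\Gamma\cap C)$. In particular $z-w\in\Gamma\cap C$ for at least one $w\in F$. We run the whole construction on a separate track for each $w\in F$.

Fix $w$ and call the cell $o=z-w$ the *anchor*. It identifies itself in constant time by looking at $z$, $z+(1,0)$ and $z+(0,1)$. For $a\in\Gamma$, we give the cell $o-a$ the *address* $a$. In terms of addresses, the anchor is at $0$, signals have velocities in $P$, and the origin is at $o$ if $o\in\Gamma$.

Verdicts will only be given at addresses in $\Gamma\cap C$. Tracks with $o\notin\Gamma\cap C$ therefore give no verdict at the origin, and we may assume $o\in\Gamma\cap C$.

**Lemma 11.** *There are a finite set $W$ with $0\in W\subseteq\mathcal M$, depending only on $\mathcal N$, and a CA $\mathcal B$ on $\Gamma$ in which $a$ reads $a-V$, with the following property. For $a\in\Gamma\cap C$, let $X(a)$ be the initial content of the window $o-a+W$, and let $X$ be quiescent outside $C$. When $\mathcal B$ starts from $X$, each $a\in\Gamma\cap C$ holds at time $t$ the states of $\mathcal A$ at time $t$ on its window.*

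*Proof.* By Lemma 10, the contents of the windows $o-a+F$ evolve by a CA $\mathcal B_0$ in which $a$ reads $a-V$. A cell $y$ of $\mathcal A$ can be non-quiescent only if $y+\mathcal M$ meets the picture, which implies $z-y\in C$. So there is a constant $s$ such that every address with $a_i<-s$ for some $i\in I$ is always quiescent in $\mathcal B_0$.

Let $W=F+V^s$, so that $a$ holds the states of $\mathcal B_0$ on $a-V^s$. To update them, it needs the states on $a-V^{s+1}$. If $a\in C$, each of these addresses either is always quiescent, or lies in $a-v-V^s$ for some $v\in V$ with $a-v\in C$.

For each needed address, $\mathcal B$ uses a non-quiescent value if some neighbor provides one, and the quiescent value otherwise. Addresses outside $C$ read only addresses outside $C$, so they remain quiescent. ∎

The evolution of $\mathcal B$ at $o$ depends only on the values of $X$ on $o-C$. Call an address $a$ *relevant* if $o-a\in C$ and $X(a)$ is not quiescent. The cell $o-a$ is then within bounded distance of the picture, so
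$$\|o-a\|\le R(o)+O(1).\tag{3}$$

The accelerated automaton begins with an initialization of constant length, in which every cell gathers its window and the anchor marks itself. Time is counted from the end of this phase. We fix $p$ with $V+V\subseteq\mathcal N^p$, and call $p$ consecutive steps a *round*.

## 5 Synchronization

Let $D\ge2$ be a multiple of $p$. A *scale* is a number $\ell\in\{D,2D,4D,\dots\}$. For $u\in\Gamma$, define the *tile*
$$T_u(\ell)=\{a\in\Gamma\mid u_i\ell\le a_i<(u_i+1)\ell\text{ for }i=1,2\}.$$
The next lemma synchronizes a tile shortly after the anchor can first reach it, without using two-way communication. A *pulse* is a mark that lasts for one step.

**Lemma 12.** *There is a constant $c_0$ with the following property. Let $u\in\Gamma$ satisfy $u-4g_i\in C$ for some $i$, and let $t\ge\|u\|+c_0$ be an integer. For every sufficiently divisible $D$, some CA on $\mathcal N$, started from the marked anchor, produces a pulse on all of $T_u(\ell)$ at time $t\ell$ for every scale $\ell$, and no other pulse.*

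*Proof.* We may assume $i=1$. The construction has three steps.

*Seeds.* Let $a\in\{u-3g_1,\,u-2g_1,\,u-g_1\}$, and consider the space-time vector $\omega=(a,t-3p)$. We mark the points $\ell\omega$ for all scales $\ell$.

Choose $\xi\in\{(g_1,p),(g_1,p+1)\}$ not parallel to $\omega$, and put $\xi'=\omega-\xi$. The velocity of $\xi$ is in $P$. So is that of $\xi'$ if $c_0$ is large enough, because $a-g_1\in C$. By convexity the same holds for $\omega$ and $\omega+\xi$.

The anchor emits two signals, along $\omega$ and $\omega+\xi$. The first one marks $D\omega$ with a finite counter. From each mark $\ell\omega$, a signal leaves along $\xi$ and meets the second signal at $\ell(\omega+\xi)$. It then follows $\xi'$, meets the first signal at $2\ell\omega$, and marks that point. All meeting times are divisible by $D$, so Claim 9 implements this exactly.

*Segments.* Let $a\in\{u-2g_1,\,u-g_1\}$. At time $(t-3p)\ell$ there are seeds at $\ell(a-g_1)$ and $\ell a$. Each grows into a segment in direction $g_2$, gaining one cell in every round except the first. The first segment also moves by $g_1$ in each round.

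After $\ell$ rounds the two segments coincide, and they are replaced by marks. Thus at time $(t-2p)\ell$, marks appear simultaneously on $\ell a+\{0,\dots,\ell-1\}g_2$, for both values of $a$.

*Firing squads.* On each line of $T_{u-2g_1}(\ell)$ parallel to $g_1$, one mark is now on the first cell, and the other is just after the last cell. We use the first as the general and left end of a firing squad, and the second as its right delimiter. There is a one-dimensional CA on $\{-1,0,1\}$ that makes such a line of $\ell$ cells fire simultaneously, and for the first time, after $2\ell-2$ steps [13]. We delay the firing by two steps.

We simulate one step of this CA per round, and shift its configuration by $g_1$ each time. For this, an address $b$ only needs to read $b$, $b-g_1$ and $b-2g_1$. After $2\ell$ rounds the time is $t\ell$ and the squads occupy $T_u(\ell)$. They fire and are erased.

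The last two steps take place during $[(t-3p)\ell,\,t\ell]$. If $c_0>6p$, these intervals are disjoint for different scales, so all scales can use the same tracks. ∎

## 6 Compression of the Input

### 6.1 Jobs

Fix a large integer $K$, to be chosen in Section 8, and a large constant $c_1$. A *job* is a pair $(G,\tau)\in(\Gamma\cap C)\times\mathbb N$ such that
$$K\le\tau\le3K,\qquad \tau\ge R(G)+c_1,\qquad \max(G_1,G_2)\ge6\ \text{ if } I=\{1,2\}.\tag{4}$$
At scale $\ell$, this job starts at time $\tau\ell$ and serves all the possible origins in $T_G(\ell)$. There are finitely many jobs, and each has its own tracks. Only finitely many signal velocities occur, so a single value of $D$ suits them all.

Fix a job and a scale. Its *zone* $Z$ is the union of the tiles $T_u(\ell)$ with $u\in\Gamma\cap C$ and
$$G_i-2\le u_i\le G_i\quad(i\in I),\qquad |u_i-G_i|\le5\quad(i\notin I).$$
Each such $u$ satisfies $u-4g_i\in C$ for some $i$: take a two-way direction if there is one, and otherwise use (4).

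If $c_1$ is large enough, Lemma 12 gives pulses on each of these tiles at the times $(\tau+jp)\ell$, for $-1\le j\le10$. At the first pulse, the cells of $Z$ record their tile. By comparing with their neighbors, they then mark the first line of each tile in each direction. The remaining pulses delimit phases of $\ell$ rounds.

Let
$$S=\{u\in\Gamma\cap C\mid G-u\in C,\ \|G-u\|\le R(G)+c_2\}.$$
This is a finite set that contains $G$ and does not depend on $\ell$.

**Claim 13.** *For a suitable constant $c_2$, if $o\in T_G(\ell)$ then every relevant address lies in a tile $T_u(\ell)$ with $u\in S$.*

*Proof.* Let $a\in T_u(\ell)$ be relevant. For $i\in I$ we have $0\le a_i\le o_i$, so $0\le u_i\le G_i$. By (3), homogeneity and the Lipschitz property,
$$\|G-u\|\le\|o-a\|/\ell+O(1)\le R(o)/\ell+O(1)\le R(G)+O(1).\qquad∎$$

### 6.2 Transport to the Zone

For $u\in S$, define $u^*$ by
$$u^*_i=\max(u_i,G_i-2)\quad(i\in I),\qquad u^*_i=G_i-1\quad(i\notin I).$$
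The tile of $u^*$ is in the zone, and $u^*-u\in C$. Moreover $\|u^*-u\|\le R(G)+c_2+O(1)\le\tau$ if $c_1$ is large enough. The velocity $(u^*-u)/\tau$ therefore belongs to $P$.

On a track reserved for $u$, the initial contents of all windows move at this velocity from time $0$ on. This requires no knowledge of addresses or scales. At time $\tau\ell$, the content that started at $a$ is at $a+\ell(u^*-u)$. At that pulse, each cell of $T_{u^*}(\ell)$ makes a copy of the content passing over it. We call these copies *tokens*.

For every $u\in S$, the zone now holds the restriction of $X$ to $T_u(\ell)$, on a separate track.

### 6.3 Packing

Choose an integer $k\ge2pK^2$ such that $k\ge|G_i-u_i|+1$ for all jobs, all $u\in S$ and both $i$. Define
$$\psi_i(x)=\begin{cases}x&\text{if } i\in I\text{ and }x\ge G_i\ell,\\ G_i\ell+(x-G_i\ell)/k&\text{otherwise,}\end{cases}$$
and let $\varphi(a)$ be the address with coordinates $\lfloor\psi_i(a_i)\rfloor$. The tile $T_G(\ell)$ is left uncompressed in the one-way directions, because information that goes past the origin cannot come back.

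**Lemma 14.** *In $4\ell$ rounds, each token $X(a)$ can be brought to $\varphi(a)\in Z$.*

*Proof.* Tokens have coordinates in $\frac1k\mathbb Z$. A token is stored in the cell given by the integer parts of its coordinates, and it carries the fractional parts. We treat $i=1$ and then $i=2$, using two phases for each.

If $i\in I$ and $u_i=G_i$, the tokens of track $u$ already have the right $i$-th coordinate. Otherwise, write $a_i=u_i\ell+r$ with $0\le r<\ell$. The token starts at coordinate $u_i^*\ell+r$.

In the first phase, a wave leaves the line of $Z$ with $i$-th coordinate $u_i^*\ell$, at speed one cell per round. When it reaches the token, the token starts moving at speed $1-1/k$. At the end of the phase the token is at
$$(u_i^*+1)\ell-(\ell-r)/k.$$
In the second phase, all tokens of the track move at speed
$$\nu=G_i-1-u_i^*+(u_i+1-G_i)/k.$$
The final coordinate is $G_i\ell+(a_i-G_i\ell)/k=\psi_i(a_i)$.

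These speeds are permitted. If $i\notin I$, then $|\nu|\le1$. If $i\in I$, then $\nu=0$ when $u_i=G_i-1$, and $\nu=1-(G_i-1-u_i)/k\in[0,1]$ when $u_i\le G_i-2$.

The tokens stay in $Z$. In a one-way direction their coordinate does not decrease and ends below $(G_i+1)\ell$. In a two-way direction it remains in $[(G_i-1)\ell,(G_i+1)\ell)$.

Finally, two tokens of one track with different values of $a_i$ always have $i$-th coordinates at least $1/k$ apart. A cell thus holds at most $k^2$ tokens of each track, and finitely many states suffice. ∎

## 7 Simulation on a Compressed Input

Let $X'$ be equal to $X$ on the tiles $T_u(\ell)$ with $u\in S$, and quiescent elsewhere. If $o\in T_G(\ell)$, Claim 13 shows that $\mathcal B$ has the same evolution at $o$ from $X'$ as from $X$.

Each $b\in Z$ now knows $X'$ on the rectangle $\varphi^{-1}(b)$. The fractional parts give the positions of the tokens in this rectangle, and a missing token means a quiescent state. The rectangle has side $k$ in a two-way direction. In a one-way direction it has side $k$ or $1$, according to the tile of $b$. Adjacent cells hold adjacent rectangles.

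### 7.1 Computing $k$ Steps per Round

For $j\ge1$, *block $j$* of $b$ consists of the states of $\mathcal B$ on $\varphi^{-1}(b)$ at times $(j-1)k+1,\dots,jk$. Block $0$ is the initial content. Set
$$\Delta(b)=\sum_{i\in I}\Big(b_i-\min_{b'\in Z}b'_i\Big)\le3|I|\ell.$$
The cell $b$ computes block $j$ in round $\Delta(b)+j$ of the simulation, and remembers its last three blocks. Cells with $\Delta(b)=0$ start at the pulse. Every other cell starts one round after its neighbors $b-g_i\in Z$ with $i\in I$.

We check that the necessary data are available. The neighbors $b-v$ with $v\in V$ and $v_i=0$ for all $i\in I$ have the same value of $\Delta$ as $b$. They provide the states at time $(j-1)k$ on a rectangle $U$, which extends $\varphi^{-1}(b)$ by $k$ on both sides in each two-way direction.

For the other neighbors $b-v$, the value of $\Delta$ is smaller by $1$ or $2$. They already hold blocks $j-1$ and $j$. These contain, for all the required times, the states that $U$ reads across its one-way sides.

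So $b$ can run $\mathcal B$ on $U$ for $k$ steps, losing one line per step on each two-way side. This yields block $j$.

Cells outside $Z$ are treated as quiescent. This is correct in a one-way direction: addresses that precede all tokens remain quiescent, and those beyond the zone are never read. Two-way directions are checked below.

### 7.2 Delivering the Verdict

*Case $I=\{1,2\}$.* The simulation never stops. By (4), some $i$ satisfies $(G_i+1)\ell<2(G_i-2)\ell$. The zones of one job at different scales are therefore separated and do not interfere.

The map $\varphi$ is the identity on $T_G(\ell)$. As $0\in W$, each cell of this tile computes its own states in $\mathcal A$, and it adopts a verdict as soon as one appears. A verdict given by $\mathcal A$ at the origin by time $t$ is obtained, when $o\in T_G(\ell)$, by time
$$(\tau+10p)\ell+p\lceil t/k\rceil.\tag{5}$$

*Case $I\ne\{1,2\}$.* The simulation stops after $4\ell$ rounds. At most $4k\ell$ steps have been simulated, so in a two-way direction the non-quiescent region has grown by at most $4\ell$ cells on each side. It has not left $Z$ in that direction. Since $\Delta\le3\ell$, every cell has simulated at least $k\ell$ steps.

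The tokens of track $G$ are kept in place during the simulation. Each now picks up the verdict, if there is one, of the address that it represents. They are then sent back, with one phase for each direction.

In a one-way direction they do not need to move. In a two-way direction, the token with $a_i=G_i\ell+r$ is at $G_i\ell+r/k$. It moves at speed $1-1/k$ until it is caught by a wave of speed $1$ that starts at $G_i\ell$. This happens after $r$ rounds, at $a_i$.

At time $(\tau+10p)\ell$ the verdicts are adopted, and the labels, tokens and blocks are erased. If $K>12p$, the intervals $[(\tau-p)\ell,(\tau+10p)\ell]$ are disjoint for different scales, so there is again no interference.

In both cases the origin receives a verdict from a job only if $o\in T_G(\ell)$. Every verdict that it receives is therefore the verdict of $\mathcal A$.

## 8 Total Time

It remains to show that some job answers early enough. Consider a track $w$ for which $o\in\Gamma\cap C$. Put $t=\mathrm{RT}+f$ and
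$$\theta=\begin{cases}\mathrm{RT}&\text{if }I=\{1,2\},\\ \max(\mathrm{RT},\,t/K)&\text{otherwise.}\end{cases}$$
Only finitely many sizes have $\theta<KD$. For these we rely on a copy of $\mathcal A$ running on another track. For any other size, choose the scale with $K\ell\le\theta<2K\ell$, and choose $G$ with $o\in T_G(\ell)$.

By (1), $R(G)\le R(z)/\ell+O(1)\le\theta/\ell+O(1)$. So for a suitable integer constant $c_3$, the number $\tau=\lceil\theta/\ell\rceil+c_3$ satisfies the first two conditions of (4) whenever $K\ge c_3$.

If $I=\{1,2\}$, then $K\ell\le\mathrm{RT}=O(|z|)=O((|G|+1)\ell)$. The third condition follows when $K$ is large enough in terms of $\mathcal N$. Hence $(G,\tau)$ is a job, and
$$(\tau+10p)\ell\le\theta+c_4\ell\le(1+c_4/K)\,\theta.$$

If $I\ne\{1,2\}$, this job simulates at least $k\ell\ge2K^2\ell>K\theta\ge t$ steps, so it delivers the verdict at time $(\tau+10p)\ell$. If $I=\{1,2\}$, we use (5) and $p/k\le1/K$. In both cases the total time, including the initialization, is at most
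$$\Big(1+\frac{c_4}K\Big)\Big(\mathrm{RT}+\frac{\mathrm{RT}+f}K\Big)+O(1).$$
Since $c_4$ does not depend on $K$, this is at most $(1+\epsilon)\mathrm{RT}+\epsilon f+O(1)$ for large $K$. With Claim 8, Theorem 5 is proved. ∎

## 9 One-Way Neighborhoods

We now prove Theorem 7. Let $\mathcal N$ be one-way. It contains $(1,0)$ and $(0,1)$, and three of the vertices of $P$ are $0$, $(s_1,0)$ and $(0,s_2)$, for some integers $s_1,s_2\ge1$.

Any $x\in\mathbb N^2$ can be written $\sum_{v\in\mathcal N}t_vv$ with $t_v\ge0$ and $\sum t_v=\|x\|$. The remainder $x-\sum\lfloor t_v\rfloor v$ is a bounded vector of $\mathbb N^2$. Together with (1), this gives
$$\mathrm{RT}(n,m)=R(z)+O(1).\tag{6}$$

### 9.1 Triangular Hulls

Suppose that $P$ is a triangle. The usual pipelining of one-way automata applies after a change of windows.

Let $g_1=(s_1,0)$, $g_2=(0,s_2)$ and $F=2P\cap\mathbb Z^2$. A point of $3P$ is a nonnegative combination of $0,g_1,g_2$ whose coefficients sum to $3$, and one of them is at least $1$. So $F+\mathcal N\subseteq F+\{0,g_1,g_2\}$. The contents of the windows $x+F$, gathered in constant time, therefore evolve by a CA $\mathcal B$ on $\{0,g_1,g_2\}\subseteq\mathcal N$.

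Take as anchor the cell $o$ of $\mathbb Zg_1+\mathbb Zg_2$ that is in the picture while $o+g_1$ and $o+g_2$ are not. A wave from the anchor reaches the cell $o-a_1g_1-a_2g_2$, for $a_1,a_2\ge0$, at time $d=a_1+a_2$. Cells with a negative $a_i$ are always quiescent.

Up to time $d$, the cell runs $\mathcal B$ normally. At time $d+j$, for $j\ge1$, it computes its states for the times $d+(j-1)k+1,\dots,d+jk$. For this it needs the states of its two other neighbors at times $d+(j-1)k,\dots,d+jk-1$. Each of these neighbors either is always quiescent, or was reached at time $d-1$ and has just computed exactly those states.

At the origin, $d=\|z\|+O(1)=\mathrm{RT}+O(1)$ by (6). The verdict is obtained in time $\mathrm{RT}+f/k+O(1)$, which proves the first part of Theorem 7.

### 9.2 A Language That Cannot Be Accelerated

Suppose now that $P$ is not a triangle. Put $\alpha=1/s_1$ and $\kappa=1/s_2$. The edge of $P$ that leaves the horizontal axis at $(s_1,0)$ lies on a line $\alpha x+\beta y=1$. We have $\beta\le\kappa$, and equality would make $P$ a triangle. Thus
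$$\gamma:=\max(\beta,0)<\kappa.$$
We always have $\|(x,y)\|\ge\alpha x+\beta y$, with equality when $0\le y\le\eta x$, for some $\eta>0$. By (6),
$$\mathrm{RT}(n,m)=\alpha(n-1)+\gamma(m-1)+O(1)\qquad\text{if }m-1\le\eta(n-1).\tag{7}$$
On these wide pictures, an extra row adds only $\gamma$ to the real time, whereas information needs time $\kappa$ to descend one row of the left column. The lower bound rests on this difference.

Choose a rational vector $(x,y)$ with $0<y\le\eta x$ and $\alpha x+\gamma y=1$. It lies in $P$. Scaling it by Claim 9, we obtain positive integers $d,e,h$ such that
$$v=(es_1,h)\in\mathcal N^d,\qquad d=e+\gamma h,\qquad s_2\mid h.$$
Then $\mu=(\kappa-\gamma)h$ is a positive integer. For $j\ge1$, let $[j]$ be the largest power of two that divides $j$.

A cell can *broadcast* a stream of symbols, one per step, as follows. The stream travels by *diagonal hops* of vector $-v$, each taking $d$ steps. From every cell of this diagonal, including the first, it also travels left by *horizontal hops* of $s_1$ cells, each taking one step. A receiving cell that lies $x$ columns to the left and $y$ rows below gets the stream with delay $\alpha x+\gamma y$. Each hop may apply a finite-state transducer to the stream.

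We define a recognizer $\mathcal A$ over the alphabet $\{\mathtt0,\mathtt1,\mathtt S,\mathtt E\}$, with three tracks.

**Timer.** From time $1$, the top right cell broadcasts $1,0,0,\dots$. We read streams as power series in $\zeta$ over $\mathbb F_2$. Diagonal hops multiply by $1+\zeta^\mu$, and horizontal hops copy. After $j\ge1$ diagonal hops the stream is
$$(1+\zeta^\mu)^j=1+\zeta^{\mu[j]}+\text{higher terms}.$$
A cell *opens* when it receives its first $1$, and *closes* when it receives its second.

**Data.** A cell whose input letter is $\mathtt1$ emits a token when it opens. The token descends $s_2$ rows per step.

**Query.** A cell with letter $\mathtt S$ broadcasts the word on its right, reading the letter at distance $t$ at time $t$. The intended word is a binary number $a$, least significant digit first, followed by the marker $\mathtt E$. Diagonal hops copy the stream. A horizontal hop decrements the number, and treats $\mathtt E$ as follows.

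- If no borrow is pending when $\mathtt E$ arrives, it outputs $\mathtt0$ and then $\mathtt E$. The marker is delayed by one step.
- If a borrow is pending, the number was zero. The hop replaces $\mathtt E$ by a *final marker*, which is never delayed.

After more than $a$ horizontal hops, the final marker thus arrives with an extra delay of exactly $a$. Malformed or colliding query streams are handled by any fixed rule.

When a cell closes, it accepts if a data token and a final marker have been on it at the same earlier time, and rejects otherwise. To ensure a verdict on all sizes, a slow wave spreads left and down from the top right cell, taking $2+\kappa h$ steps per cell. Cells that have no verdict when it arrives reject.

Let $L$ be the language recognized by $\mathcal A$. The time of the verdict depends only on the size of the picture, and is $O(n+m)$. Let $f$ be its excess over $\mathrm{RT}$, or $0$ if this excess is negative. Then $f=O(\mathrm{RT})$.

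We will use the following pictures. Fix a large integer $\Lambda$ depending only on $\mathcal N$, let $J$ be a large power of two, and put $n-1=s_1\Lambda J$. We consider the heights $hj+1$ for $1\le j\le J$, and align all these pictures along their top row. The *depth* of a cell is its distance to that row. *Site $i$* is the cell of the left column at depth $hi$. The origin of the picture of height $hj+1$ is site $j$.

Site $j$ opens at time $t_j=1+\Lambda J+\gamma hj$. It closes at time $t_j+\mu[j]$, before the slow wave arrives. By (7),
$$\mathrm{RT}(n,hj+1)=t_j+O(1),\qquad f(n,hj+1)=\mu[j]+O(1).\tag{8}$$
A token emitted by site $i<j$ reaches site $j$ at time
$$t_i+\kappa h(j-i)=t_j+\mu(j-i).\tag{9}$$

Let $r=O(\log J)$ be a multiple of $s_1$ with $2^{r-1}>\mu J$. For $\mathbf x\in\{0,1\}^J$ and $1\le i\le j-r$, define a picture $\pi(\mathbf x,j,i)$ of size $(n,hj+1)$ as follows.

- Sites $1,\dots,j$ carry the bits $x_1,\dots,x_j$.
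- The last $r+1$ cells of one row carry $\mathtt S$, then $r-1$ digits, then $\mathtt E$. This row is the top row if $\beta>0$, and the bottom row if $\beta\le0$.
- The digits encode $a=\mu(j-i)-(1-\alpha)r+1$, which is an integer in $[0,\mu J]$.
- All other letters are $\mathtt0$.

For large $\Lambda$, the query makes more than $\mu J$ horizontal hops on its way to the origin. For either sign of $\beta$, its final marker arrives at time
$$r+\alpha(n-1-r)+\gamma hj+a=t_j+\mu(j-i).$$
Comparing with (9), we obtain
$$\pi(\mathbf x,j,i)\in L\iff x_i=1,\qquad\text{provided that } r\le j-i<[j].\tag{10}$$

### 9.3 The Lower Bound

Let $\mathcal A'$ be any CA on $\mathcal N$, with set of states $Q$, that recognizes $L$ in time $(1+\delta)\mathrm{RT}+\rho f+O(1)$.

Run $\mathcal A'$ on the picture of size $(n,hJ+1)$ that carries $\mathbf x$ on sites $1,\dots,J$ and $\mathtt0$ everywhere else. For $0\le b\le hJ$, let $Y_b$ be the state of the cell of the left column at depth $b$, at time
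$$\sigma(b)=\lfloor\Lambda J+\gamma b\rfloor-r-1.$$
Each $Y_b$ is a function of $\mathbf x$. The next lemma says that a short interval of these states determines bits that lie beyond it.

**Lemma 15.** *There is a constant $c_5$, depending only on $\mathcal N$, such that the following holds for all large $J$ and all $1\le j\le J$. The states $Y_b$ with*
$$0\le j-b/h\le\rho[j]+c_5\delta J$$
*determine every bit $x_i$ with $c_5\delta J\le j-i<[j]$.*

*Proof.* For large $J$ we have $r\le c_5\delta J$. By (10), the verdict of $\mathcal A'$ on $\pi(\mathbf x,j,i)$ gives $x_i$.

We first check that in this run too, the cell of the left column at depth $b\le hj$ is in state $Y_b$ at time $\sigma(b)$. Lower rows cannot influence it, so only the query could make a difference. If $\beta>0$, the query is in the top row and needs time at least
$$\alpha(n-1-r)+\beta b\ge\Lambda J+\gamma b-r>\sigma(b)$$
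to reach this cell. If $\beta\le0$, then $\gamma=0$ and the query is in the bottom row. Among the cells considered it can influence only the one at depth $hj$, and not before time $\Lambda J-r>\sigma(hj)$.

By (8), the verdict can be read from the state of the origin at a time
$$t=t_j+\rho\mu[j]+O(\delta J)$$
that does not depend on $\mathbf x$ and exceeds $\sigma(hj)$. Here the additive constant of $\mathcal A'$ is absorbed by taking $J$ large.

Follow the dependencies of this state backwards. The other columns never read the left column, so for fixed $(j,i)$ their states do not depend on $\mathbf x$. Cells of negative depth are quiescent. Within the left column, the state at depth $b$ and time $t'>\sigma(b)$ reads depths $b'\in[b-s_2,b]$ at time $t'-1\ge\sigma(b)\ge\sigma(b')$.

The verdict is therefore a function of the states $Y_b$ with $b\le hj$ and $\kappa(hj-b)\le t-\sigma(b)$. This inequality implies
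$$(\kappa-\gamma)(hj-b)\le\rho\mu[j]+O(\delta J).$$
Dividing by $\mu=(\kappa-\gamma)h$ gives the stated range. ∎

Now let $\mathbf x$ be uniformly random, and let $H$ denote Shannon entropy in bits. For an interval $B=(j',j]$, write $Y_B=(Y_b)_{hj'<b\le hj}$. For a power of two $s\le J$, cut $(0,J]$ into consecutive intervals $B$ of length $s$ and set
$$E(s)=\frac1J\sum_BH(Y_B).$$
Then $0\le E(s)\le h\log_2|Q|$.

Fix an integer $q\ge1$ with $2^{-q}\le(1-\rho)/2$. Call a power of two $s\le J$ *usable* if $c_5\delta J<(1-\rho)s/2$. For such an $s$ we have $c_5\delta J<s/2$ and $\rho s+c_5\delta J<(1-2^{-q})s$. So if $s$ is usable and $[j]=s$, Lemma 15 shows that
$$Y_{(j-s+2^{-q}s,\ j]}\ \text{ determines the bits of }\mathbf x\text{ in the first half of }(j-s,j].\tag{11}$$

**Lemma 16.** *If $s$ and $s'=2^{-q}s$ are usable, then $E(s)\le E(s')-2^{-q-2}$.*

*Proof.* Let $B=(j-s,j]$ with $[j]=s$. Split it into $B'=(j-s,\,j-s+s']$ and $B''=(j-s+s',\,j]$.

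Since $[j-s+s']=s'$, property (11) at length $s'$ shows that $Y_{B'}$ determines the $s'/2$ bits in the first half of $B'$. By (11) at length $s$, so does $Y_{B''}$. The mutual information of these two variables is thus at least $s'/2$, that is,
$$H(Y_B)\le H(Y_{B'})+H(Y_{B''})-s'/2.$$
By subadditivity, $H(Y_B)$ is at most the sum of the entropies of its $2^q$ pieces of length $s'$, minus $s'/2$.

At least $J/(2s)$ of the intervals of length $s$ satisfy $[j]=s$. For the others we use subadditivity alone. Summing over all intervals gives $E(s)\le E(s')-s'/(4s)$. ∎

For large $J$, the usable lengths include at least $\log_2(1/\delta)-c_6$ consecutive powers of two, where $c_6$ depends only on $\mathcal N$ and $\rho$. Applying Lemma 16 repeatedly gives
$$h\log_2|Q|\ \ge\ 2^{-q-2}\left(\frac{\log_2(1/\delta)-c_6}{q}-1\right).$$
Hence $|Q|\ge c\,\delta^{-c}$ for some $c>0$ depending only on $\mathcal N$ and $\rho$.

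An automaton working in time $(1+o(1))\mathrm{RT}+\rho f+O(1)$ would satisfy this inequality for every $\delta>0$, which is impossible. This completes the proof of Theorem 7. ∎

## 10 Conclusion

Acceleration from $\mathrm{RT}+f$ to $(1+\epsilon)\mathrm{RT}+\epsilon f$ holds on every two-dimensional neighborhood that can read its input. No theorem of this generality can replace $\epsilon\,\mathrm{RT}$ by $o(\mathrm{RT})$. In particular, the two usual one-way models differ: acceleration to $\mathrm{RT}+\epsilon f+O(1)$ holds on the one-way von Neumann neighborhood and fails on the one-way Moore neighborhood.

Theorem 7 concerns only one-way neighborhoods. Its lower bound uses the fact that the left column can neither share its letters with other columns nor locate the origin. It therefore does not decide whether $\epsilon\,\mathrm{RT}$ can be removed when some vector of the neighborhood has a negative coordinate, which includes the question asked in [5]. The proof also needs a function $f$ that takes many orders of magnitude on nearby sizes. We do not know whether acceleration to $\mathrm{RT}+\epsilon f+O(1)$ can fail for a monotone $f$.

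Finally, apart from numerical constants, the proof of Theorem 5 uses the dimension only to obtain the description (2) of the cone. In dimension three and above a cone need not have this form, and we leave that case open.

## References

1. W. T. Beyer. *Recognition of topological invariants by iterative arrays.* PhD thesis, MIT, 1969.
2. W. Bucher and K. Čulík II. On real time and linear time cellular automata. *RAIRO Informatique Théorique* 18(4):307–325, 1984.
3. C. Choffrut and K. Čulík II. On real-time cellular automata and trellis automata. *Acta Informatica* 21:393–407, 1984.
4. A. Grandjean. Constant acceleration theorem for extended von Neumann neighbourhoods. *AUTOMATA 2016*, 149–158.
5. A. Grandjean and V. Poupet. A linear acceleration theorem for 2D cellular automata on all complete neighborhoods. *ICALP 2016*, LIPIcs 55, 115:1–115:12. arXiv:1610.00338.
6. O. H. Ibarra, S. M. Kim and S. Moran. Sequential machine characterizations of trellis and cellular automata and applications. *SIAM Journal on Computing* 14, 1985.
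7. J. Mazoyer and N. Reimen. A linear speed-up theorem for cellular automata. *Theoretical Computer Science* 101(1):59–98, 1992.
8. J. Mazoyer and V. Terrier. Signals in one-dimensional cellular automata. *Theoretical Computer Science* 217, 1999.
9. T. Tao. The logarithmically averaged Chowla and Elliott conjectures for two-point correlations. *Forum of Mathematics, Pi* 4, 2016.
10. V. Terrier. Two-dimensional cellular automata recognizer. *Theoretical Computer Science* 218, 1999.
11. V. Terrier. Two-dimensional cellular automata and their neighborhoods. *Theoretical Computer Science* 312, 2004.
12. V. Terrier. Closure properties of cellular automata. *Theoretical Computer Science* 352, 2006.
13. A. Waksman. An optimum solution to the firing squad synchronization problem. *Information and Control* 9, 1966.
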